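\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,upgreek,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\normalfont(\roman*),itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\heis}{\mathbb{H}}
\newcommand{\dis}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Leb}{\mathcal{L}^3}
\newcommand{\Haus}{\mathcal{H}_{\uptau}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\Ent}{\mathsf{Ent}}
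\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\nc}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\title{\large\bfseries SHORT PROOFS OF THE DIMENSION AND CURVATURE THEOREMS
FOR THE SUB-LORENTZIAN HEISENBERG GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the four main theorems of Borza, Rigoni
and Zoghlami on the sub-Lorentzian Heisenberg group. In null coordinates, one
weighted Cauchy--Schwarz inequality determines the maximizing curves. Its
right-hand side also controls the volume of causal diamonds. Together with a
Diamond-Box estimate, this shows that the Lorentzian Hausdorff dimension is $4$
and that the associated measure is a Haar measure. Two explicit boxes with a
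small set of midpoints then rule out $\TCD(K,N)$ and $\TMCP(K,N)$ at once, for
all $K$ and $N$. The proofs use no exponential map and no stability theorem.
\end{abstract}

\noindent\textbf{\textit{MSC (2020)---}} 53C50, 53C17, 49Q22, 28A75

{\small\tableofcontents}

\section{Introduction}

Sub-Lorentzian geometry studies spacetimes in which observers may only move
along a non-integrable distribution. Its basic example is the Heisenberg group
$\heis$, whose causal structure and longest curves were described by Grochowski
\cite{Gro04,Gro06} and by Sachkov and Sachkova \cite{SS23} using optimal
control. The group has since become a test case for the synthetic theory of
spacetimes of Kunzinger and S\"amann \cite{KS18}; see \cite{BKW25} for its
optimal transport theory.

Borza, Rigoni and Zoghlami \cite[Theorems 1.1--1.4]{BRZ25} established four
results on the geodesics, the dimension, the causal diamonds and the curvature
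of this space. The aim of the present paper is to give simpler proofs of all
four. We state them in the same order, with notation explained in the later
sections.

The first result solves Dido's problem in the Minkowski plane, with metric
$-\diff x^2+\diff y^2$. The lifts of its solutions are the maximizing curves of
$\heis$.

\begin{theorem}\label{thm:dido}
Let $(a,b,c)\in\R^3$. The class of future-directed causal curves from the origin
to $(a,b)$ with signed area $\frac12\int(x\diff y-y\diff x)=c$ is non-empty
exactly when
\[
  a>0\qquad\text{and}\qquad 4|c|\le a^2-b^2 .
\]
It then has exactly one longest element up to reparametrization, namely:
\begin{enumerate}
\item the straight segment if $c=0$ (timelike if $a>|b|$, null if $a=|b|$);
\item a null broken line with one corner if $0<4|c|=a^2-b^2$;
\item a timelike arc of a hyperbola if $0<4|c|<a^2-b^2$.
\end{enumerate}
\end{theorem}

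The proof in \cite{BRZ25} combines an approximation argument, the
Euler--Lagrange equation and concavity. We work in the null coordinates $u=x+y$,
$v=x-y$, where the length is $\int\sqrt{\dot u\dot v}$, and use only
\begin{equation}\label{eq:intro}
  \Big(\int\sqrt{\dot u\dot v}\diff t\Big)^2
  \le\int(v+k)\diff u\cdot\int\frac{\diff v}{v+k},\qquad k>0 .
\end{equation}
The right-hand side depends only on the endpoints and the area. Such uses of the
Cauchy--Schwarz inequality are classical in isoperimetry. In these coordinates
the variational problem also arises in last passage percolation, where Basu,
Ganguly and Hammond \cite{BGH18} solved it and found the same hyperbolas, with
the same formulas for their area and length. What matters here is that
\eqref{eq:intro} also gives the estimates needed for the remaining theorems.

The next two results concern the Lorentzian Hausdorff measures $\Haus^d$ of
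McCann and S\"amann \cite{MS22} and the causal diamonds $J(p,q)$ from which they
are built. We write $\uptau$ for the time separation, $\dis$ for the
sub-Riemannian distance, and $\Bx(r)=[-r,r]^2\times[-r^2,r^2]$.

\begin{theorem}\label{thm:hausdorff}
The Lorentzian Hausdorff dimension of $\heis$ equals $4$, and $\Haus^4=C\Leb$
for a constant $C\in(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:box}
For all $p,q\in\heis$,
\[
  J(p,q)\subseteq p*\Bx(\dis(p,q))\qquad\text{and}\qquad
  \diam J(p,q)\le\sqrt2\,\dis(p,q).
\]
For every $r>0$, the diamond $J_r$ with vertices $(\pm r,0,0)$ contains
$\Bx(r/5)$, has time separation $2r$ between its vertices, and has diameter at
most $2\sqrt2\,r$.
\end{theorem}

This is the Diamond-Box theorem of \cite{BRZ25}, with the explicit constants
$C_1=D=1$ and $C_2=1/5$; the box is centred at $p$, as in Section~4 of that
paper. We follow \cite{BRZ25} in deducing Theorem~\ref{thm:hausdorff} from a
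packing argument and a bound $\Leb(J(p,q))\le C\uptau(p,q)^4$. This bound is the
hard step. There it comes from an exact evaluation of the volume and an
asymptotic expansion. We observe instead that a normalized diamond lies in a
cylinder whose base area and height are both at most $\uptau^2$.

The last result concerns the timelike curvature-dimension condition and the
future and past timelike measure contraction properties
\cite{CM24,Bra23a,Bra23b}.

\begin{theorem}\label{thm:curvature}
Let $\m$ be a Radon measure on $\heis$ which, on some non-empty open set, has a
density with respect to $\Leb$ lying between two positive constants. Then, for
every $K\in\R$, the condition $\TCD(K,N)$ fails for all $N\in[1,\infty]$, and
both $\TMCP^+(K,N)$ and $\TMCP^-(K,N)$ fail for all $N\in[1,\infty)$.
\end{theorem}

The hypothesis covers Haar measures. It is weaker than Assumption~(A) of
\cite{BRZ25}, which asks for a density near some point that is continuous and
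positive at that point. The proof in \cite{BRZ25} reduces to $K=0$ and
$\m=\Leb$ by a blow-up and a stability theorem, computes the Jacobian of the
exponential map, and treats $\TCD$ and $\TMCP$ by separate arguments. We retain
the idea, due to Juillet \cite{Jui09}, of contradicting a Brunn--Minkowski
inequality, and the insight of \cite{BRZ25} that volume degenerates along
strongly curved geodesics. We exhibit two boxes of volume $\eps^2$ whose
midpoints occupy volume $o(\eps^2)$. Because the ratio tends to zero, the
constants coming from $K$, $N$ and $\m$ play no role.

Section~\ref{sec:group} introduces null coordinates, proves
Theorem~\ref{thm:dido} and locates midpoints. Section~\ref{sec:conditions}
recalls the curvature conditions and the one consequence of them that we need.
Theorems~\ref{thm:hausdorff} and~\ref{thm:box} are proved in
Section~\ref{sec:hausdorff}, and Theorem~\ref{thm:curvature} in
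Section~\ref{sec:failure}. Apart from textbook measure theory, the only fact
taken for granted is that $\dis$ is a distance inducing the Euclidean topology
\cite{ABB20}.

\section{The sub-Lorentzian Heisenberg group}\label{sec:group}

\subsection{Sub-Lorentzian geometry in null coordinates}

Let $\heis$ be $\R^3$ with the product
\[
  (x,y,z)*(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\big).
\]
A Lipschitz curve is \emph{horizontal} if $\dot z=\frac12(x\dot y-y\dot x)$
almost everywhere. Thus each planar curve from the origin has a unique
horizontal lift from $\zero$, whose final height is the signed area. The
distance $\dis(p,q)$ is the infimum of $\int\sqrt{\dot x^2+\dot y^2}$ over
horizontal curves from $p$ to $q$. It is left-invariant, and the dilation
$\delta_r(x,y,z)=(rx,ry,r^2z)$ multiplies it by $r$.

A planar or horizontal curve is \emph{causal} (always meaning future-directed)
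if $\dot x\ge|\dot y|$ and $\dot x>0$ almost everywhere. It is \emph{timelike}
if moreover $\dot x>|\dot y|$, and \emph{null} if $\dot x=|\dot y|$, almost
everywhere. Its length is $L=\int\sqrt{\dot x^2-\dot y^2}$. We write $p\le q$ if
$p=q$ or a causal curve runs from $p$ to $q$, and $p\ll q$ if a timelike one
does. The \emph{time separation} $\uptau(p,q)$ is the supremum of the lengths of
causal curves from $p$ to $q$, or $0$ if there are none. A curve attaining it is
a \emph{maximizer}. Finally, $J(p,q)=\{o:p\le o\le q\}$.

We shall mostly use the coordinates
\[
  u=x+y,\qquad v=x-y,\qquad w=2z+\tfrac12(x^2-y^2),
\]
and write $\nc{u,v,w}$ for the corresponding point. The product becomes
\begin{equation}\label{eq:law}
  \nc{u,v,w}*\nc{U,V,W}=\nc{u+U,\,v+V,\,w+W+vU},
\end{equation}
and causal curves and their lengths are described by
\begin{equation}\label{eq:causal}
  \dot u\ge0,\qquad\dot v\ge0,\qquad\dot u+\dot v>0,\qquad\dot w=v\dot u,
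  \qquad L=\int\sqrt{\dot u\dot v}\diff t .
\end{equation}
Since $u+v$ increases strictly, a causal curve is determined by its image up to
reparametrization. We denote by $|E|=4\Leb(E)$ the volume of $E$ for
$\diff u\diff v\diff w$, which is a Haar measure. If
$p^{-1}*q=\nc{U,V,W}$ and $p\le q$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trivial}
  \uptau(p,q)\le\sqrt{UV}\le\tfrac12(U+V)=x(q)-x(p)\le\dis(p,q).
\end{equation}

By \eqref{eq:causal}, left translations and the maps
\[
  S\nc{u,v,w}=\nc{v,u,uv-w},\qquad
  D_{\alpha,\beta}\nc{u,v,w}=\nc{\alpha u,\beta v,\alpha\beta w}
  \quad(\alpha,\beta>0)
\]
preserve causal, timelike and null curves, and they act affinely on the plane.
Translations and $S$ preserve lengths and volumes. The map $D_{\alpha,\beta}$
multiplies lengths by $(\alpha\beta)^{1/2}$ and volumes by $(\alpha\beta)^2$,
and $D_{r,r}=\delta_r$. If $U,V>0$, then $D_{1/U,1/V}$ takes $\nc{U,V,W}$ to
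\[
  q_h:=\nc{1,1,h},\qquad h=\frac{W}{UV},
\]
while $S$ exchanges $q_h$ and $q_{1-h}$.

\subsection{The planar isoperimetric problem}

For $k>0$, let $H_k$ be the arc of hyperbola
\[
  (1+k-u)(v+k)=k(1+k),\qquad 0\le v\le1 .
\]
It joins $(u,v)=(0,0)$ to $(1,1)$, and it is timelike because
$\diff u=k(1+k)(v+k)^{-2}\diff v$ along it. Its lift ends at $q_{\phi(k)}$,
where
\[
  \phi(k)=\int_{H_k}(v+k)\diff u-k=k(1+k)\log(1+1/k)-k .
\]
The function $\phi$ is continuous, and it is positive since it equals
$\int_{H_k}v\diff u$. It tends to $0$ as $k\to0$ and to $\frac12$ as
$k\to\infty$. Hence for every $h\in(0,\frac12)$ we may choose $k(h)>0$ with
$\phi(k(h))=h$.

\begin{lemma}\label{lem:CS}
Every causal curve from $\zero$ to $q_h$ satisfies, for all $k>0$,
\begin{equation}\label{eq:CS}
  L^2\le(h+k)\log(1+1/k),
\end{equation}
with equality exactly when its projection is $H_k$. In particular, if
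$0<h<\frac12$ and $k=k(h)$, the lift of $H_k$ is the only maximizer from $\zero$
to $q_h$, and
\begin{equation}\label{eq:tau}
  \uptau(\zero,q_h)^2=\int_0^1\frac{h+k}{v+k}\diff v .
\end{equation}
\end{lemma}

\begin{proof}
We have $\int v\diff u=h$ and $\int\diff u=1$, so the Cauchy--Schwarz inequality
gives
\[
  L^2\le\int(v+k)\dot u\diff t\cdot\int\frac{\dot v}{v+k}\diff t
  =(h+k)\log(1+1/k).
\]
Equality means that $\dot u=\lambda(v+k)^{-2}\dot v$ almost everywhere for a
constant $\lambda$, that is, $u=\lambda/k-\lambda/(v+k)$. The final point forces
$\lambda=k(1+k)$, and this is the equation of $H_k$. For $k=k(h)$ the lift of
$H_k$ does end at $q_h$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dido}]
After lifting, we are considering causal curves from $\zero$ to
$(a,b,c)=\nc{U,V,W}$, where $U=a+b$, $V=a-b$ and $W=2c+UV/2$. Along such a curve
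$u$ and $v$ are nondecreasing and $W=\int v\diff u$, so
\begin{equation}\label{eq:future}
  U,V\ge0,\qquad U+V>0,\qquad 0\le W\le UV .
\end{equation}
These conditions are equivalent to $a>0$ and $4|c|\le a^2-b^2$. Assume that they
hold. If $UV=0$, then $c=0$, one of $u,v$ vanishes identically, and the null
segment is the only curve in the class. Otherwise the symmetries reduce us to
the endpoint $q_h$ with
\[
  h=\frac12-\frac{2|c|}{a^2-b^2}\in\Big[0,\frac12\Big].
\]

If $h=\frac12$, then $L^2\le\int\diff u\int\diff v=1$, with equality only for
the diagonal $u=v$, whose lift ends at $q_{1/2}$. This gives (i). If $h=0$, then
$v\dot u=0$ almost everywhere, so $u$ is constant once $v>0$. The only curve in
the class is the null broken line with corner $(u,v)=(1,0)$, which gives (ii).
If $0<h<\frac12$, Lemma~\ref{lem:CS} gives (iii).
\end{proof}

\begin{corollary}\label{cor:usc}
Let $p^{-1}*q=\nc{U,V,W}$. Then $p\ll q$ if and only if $U,V>0$ and $0<W<UV$.
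On the set of such pairs, $\uptau$ is upper semicontinuous.
\end{corollary}

\begin{proof}
In these cases the maximizer found above is timelike, and in all other cases
$\uptau(p,q)=0$. For $p\ll q$ and $h=W/(UV)$, Lemma~\ref{lem:CS} and the
symmetries give
\[
  \uptau(p,q)^2=UV\inf_{k>0}\big(\min\{h,1-h\}+k\big)\log(1+1/k),
\]
where for $h=\frac12$ the infimum is approached as $k\to\infty$. An infimum of
continuous functions is upper semicontinuous.
\end{proof}

\subsection{Midpoints}

A \emph{midpoint} of a pair $p\ll q$ is a point $o$ with
$\uptau(p,o)=\uptau(o,q)=\frac12\uptau(p,q)$. Concatenating the maximizers from
$p$ to $o$ and from $o$ to $q$ gives a maximizer from $p$ to $q$. By uniqueness,
$o$ is the point that bisects the length of the latter. The next lemma says
that, for small $h$, this point is very close to the corner of the broken line.

\begin{lemma}\label{lem:mid}
For $0<h<\frac12$, the midpoint of $\zero$ and $q_h$ has $u=1-s(h)$ and
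$v=s(h)$, where $s(h)>0$ and $s(h)=o(\sqrt h)$ as $h\to0$.
\end{lemma}

\begin{proof}
Let $k=k(h)$. The length element of $H_k$ is a constant multiple of
$\diff v/(v+k)$, so at the midpoint $v+k$ is the geometric mean of $k$ and
$1+k$. By the equation of $H_k$, so is $1+k-u$. Therefore
\[
  v=1-u=s(h):=\sqrt{k(1+k)}-k\le\sqrt k .
\]
Since $\phi$ is bounded away from zero on each half-line $[k_0,\infty)$ with
$k_0>0$, we have $k\to0$ as $h\to0$. Consequently
\[
  \frac{h}{s(h)^2}\ge\frac{\phi(k)}{k}=(1+k)\log(1+1/k)-1\longrightarrow\infty .
  \qedhere
\]
\end{proof}

\section{Synthetic timelike curvature conditions}\label{sec:conditions}

\subsection{The \texorpdfstring{$\TCD$ and $\TMCP$}{TCD and TMCP} conditions}

We recall the definitions of \cite{Bra23a,Bra23b} as they are used in
\cite{BRZ25}. Fix a Radon measure $\m$ on $\heis$ and an arbitrary exponent
$\mathsf p\in(0,1)$, which we omit from the names of the conditions.

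Let $\mu_0,\mu_1$ be compactly supported probability measures. A coupling is
\emph{optimal} if it is concentrated on $\{p\le q\}$ and maximizes the integral
of $\uptau^{\mathsf p}$ among such couplings. The pair is \emph{timelike
$\mathsf p$-dualizable} if some optimal coupling is concentrated on
$\{p\ll q\}$. (The general definition also has an integrability requirement,
which is automatic here because $\uptau\le\dis$ is bounded on the supports.)

A \emph{timelike geodesic} is a continuous curve $\gamma:[0,1]\to\heis$ with
$\uptau(\gamma_t,\gamma_{t'})=(t'-t)\uptau(\gamma_0,\gamma_1)>0$ for $t<t'$. In
particular, $\gamma_{1/2}$ is the midpoint of $\gamma_0$ and $\gamma_1$. An
\emph{optimal dynamical plan} is a probability measure on timelike geodesics
under which the law $\pi$ of $(\gamma_0,\gamma_1)$ is an optimal coupling of
$\mu_0$ and $\mu_1$. We write $\mu_t$ for the law of $\gamma_t$, and $\rho_t$
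for the density of its absolutely continuous part with respect to $\m$. The
entropy $\Ent(\mu_t)$ is $\int\rho_t\log\rho_t\diff\m$ if $\mu_t=\rho_t\m$, and
$+\infty$ otherwise.

We denote by $\tau^{(t)}_{K,n}(\theta)$ the distortion coefficients of
\cite{Stu06}. Only $t=\frac12$ and $n>1$ will matter, and then
\begin{equation}\label{eq:distortion}
  \tau^{(1/2)}_{K,n}(\theta)\ge\tfrac12\ \text{ if }K\ge0,\qquad
  \tau^{(1/2)}_{K,n}(\theta)=\tfrac12
  \Big[\cosh\Big(\tfrac\theta2\sqrt{\tfrac{|K|}{n-1}}\Big)\Big]^{\frac1n-1}
  \ \text{ if }K<0 .
\end{equation}

\begin{definition}
Let $K\in\R$ and $N\in[1,\infty)$. All measures $\mu_0,\mu_1$ below are
compactly supported probability measures.
\begin{enumerate}
\item $\TCD(K,N)$ holds if every timelike $\mathsf p$-dualizable pair
$(\rho_0\m,\rho_1\m)$ has an optimal dynamical plan such that, for all
$t\in(0,1)$ and $n\ge N$,
\begin{equation}\label{eq:renyi}
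  \int\rho_t^{1-\frac1n}\diff\m\ge\int\Big[
  \tau^{(1-t)}_{K,n}(\uptau(p,q))\,\rho_0(p)^{-\frac1n}
  +\tau^{(t)}_{K,n}(\uptau(p,q))\,\rho_1(q)^{-\frac1n}\Big]\diff\pi(p,q).
\end{equation}
\item $\TCD(K,\infty)$ is defined in the same way, with \eqref{eq:renyi}
replaced by
\begin{equation}\label{eq:ent}
  \Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)
  -\frac K2\,t(1-t)\int\uptau^2\diff\pi .
\end{equation}
\item $\TMCP^+(K,N)$ holds if, whenever $\mu_0=\rho_0\m$ and $\mu_1$ is the
Dirac mass at a point $q$ with $p\ll q$ for $\mu_0$-almost every $p$, some
optimal dynamical plan satisfies \eqref{eq:renyi} with the term in $\rho_1$
deleted. The property $\TMCP^-(K,N)$ is the time reverse, with $\mu_0$ a Dirac
mass and the term in $\rho_0$ deleted. Their conjunction is $\TMCP(K,N)$.
\end{enumerate}
\end{definition}

\subsection{A common consequence}

The following crude Brunn--Minkowski inequality is obtained by the usual
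argument; compare \cite{Stu06,CM24,Bra23a}.

\begin{lemma}\label{lem:BM}
Assume one of $\TCD(K,N)$, $\TMCP^+(K,N)$ and $\TMCP^-(K,N)$. There is
$\kappa=\kappa(K,N)>0$ with the following property. Let $A_0,A_1,Z$ be non-empty
compact sets such that every pair $(p,q)\in A_0\times A_1$ satisfies $p\ll q$
and $\uptau(p,q)\le1$, and has its midpoint in $Z$. Then
\[
  \m(Z)\ge\kappa\min\{\m(A_0),\m(A_1)\}.
\]
\end{lemma}

\begin{proof}
We may suppose that the minimum $M$ is positive. Let $\mu_i$ be the normalized
restriction of $\m$ to $A_i$, so that $\rho_i=1/\m(A_i)$ on $A_i$. All couplings
of $\mu_0$ and $\mu_1$ are concentrated on $\{p\ll q\}$, and they form a weakly
compact set. By Corollary~\ref{cor:usc} one of them is optimal, so the pair is
timelike $\mathsf p$-dualizable. For $\TMCP^+$ or $\TMCP^-$, replace $\mu_1$ or
$\mu_0$, respectively, by a Dirac mass at a point of the same set. In every
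case, the plan provided by the condition has $\mu_{1/2}(Z)=1$.

If $N<\infty$, take $n=N+1$. By \eqref{eq:distortion},
$\sigma:=\inf_{0\le\theta\le1}\tau^{(1/2)}_{K,n}(\theta)$ is positive.
H\"older's inequality and \eqref{eq:renyi}, in which at least one of the two
terms is present, give
\[
  \m(Z)^{1/n}\ge\int\rho_{1/2}^{1-1/n}\diff\m\ge\sigma M^{1/n}.
\]
If $N=\infty$, Jensen's inequality and \eqref{eq:ent} give
\[
  -\log\m(Z)\le\Ent(\mu_{1/2})\le-\log M+|K|/8 .\qedhere
\]
\end{proof}

\section{Causal diamonds and Lorentzian Hausdorff measure}\label{sec:hausdorff}

Following \cite{MS22}, for $d\ge0$ and $E\subseteq\heis$ set
\[
  \Haus^d(E)=\lim_{\delta\to0}\ \inf\Big\{\omega_d\sum_i\uptau(p_i,q_i)^d\ :\
  E\subseteq\bigcup_iJ(p_i,q_i),\ \diam J(p_i,q_i)<\delta\Big\}.
\]
Here the covers are finite or countable, $p_i\le q_i$, diameters refer to
$\dis$, and $\omega_d>0$ is a normalizing constant. This is a metric outer
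measure, hence a Borel measure, and it is left-invariant because $\uptau$ and
$\dis$ are. The \emph{Lorentzian Hausdorff dimension} of $\heis$ is
$\inf\{d\ge0:\Haus^d(\heis)<\infty\}$.

We begin with the Diamond-Box theorem.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
We may assume that $p=\zero\le q=(a,b,c)$, so that $a\le\dis(\zero,q)$. By
Theorem~\ref{thm:dido} and the monotonicity of $x$, every
$(x,y,z)\in J(\zero,q)$ satisfies $|y|\le x\le a$ and $4|z|\le x^2$. Thus
$J(\zero,q)\subseteq\Bx(a)$. A causal curve from $\zero$ to $q$ has
sub-Riemannian length at most $\sqrt2\,a$, since $|\dot y|\le\dot x$. Any two
points of the diamond lie on a loop formed by two such curves, so their distance
is at most $\sqrt2\,a$.

For the second assertion it suffices, by dilation, to take $r=1$. The segment
joining $(-1,0,0)$ to $(1,0,0)$ realizes both $\uptau$ and $\dis$, which
therefore equal $2$. If $o=(x,y,z)\in\Bx(1/5)$, the points
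\[
  (-1,0,0)^{-1}*o=(1+x,\,y,\,z+y/2),\qquad
  o^{-1}*(1,0,0)=(1-x,\,-y,\,-z+y/2)
\]
lie in the causal future of $\zero$ by Theorem~\ref{thm:dido}, because
$y^2+4|z|+2|y|\le\frac{15}{25}<(1-|x|)^2$. Hence $o\in J_1$.
\end{proof}

The main step is the following volume estimate.

\begin{proposition}\label{prop:volume}
For all $p\le q$, we have $|J(p,q)|\le\uptau(p,q)^4$.
\end{proposition}

\begin{proof}
Both sides scale in the same way under the symmetries. Take $p=\zero$ and
$q=\nc{U,V,W}$. All three coordinates are nondecreasing along causal curves from
$\zero$, so $|J(\zero,q)|\le UVW$. This settles the cases $UVW=0$ and
$q=q_{1/2}$, and leaves $q=q_h$ with $0<h<\frac12$.

Let $\nc{u,v,w}\in J(\zero,q_h)$. Integrating $\dot w=v\dot u$ along a causal
curve from this point to $q_h$ gives $h-w\ge v(1-u)$. Hence, in null
coordinates,
\[
  J(\zero,q_h)\subseteq P\times[0,h],\qquad
  P:=\{(u,v)\in[0,1]^2:v(1-u)\le h\}.
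\]
The set $P$ contains $[0,1]\times[0,h]$. On the other hand, with $k=k(h)$, every
point of $P$ satisfies $(v+k)(1-u)\le h+k$. By \eqref{eq:tau},
\[
  h\le\area(P)\le\int_0^1\frac{h+k}{v+k}\diff v=\uptau(\zero,q_h)^2 .
\]
It follows that $|J(\zero,q_h)|\le h\area(P)\le\uptau(\zero,q_h)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hausdorff}]
Let $B$ be a $\dis$-ball of radius $1$, and cover it by diamonds $J(p_i,q_i)$ of
diameter less than $\delta$. Then $\uptau(p_i,q_i)<\delta$ by
\eqref{eq:trivial}. For $d\le4$, Proposition~\ref{prop:volume} gives
\[
  \sum_i\uptau(p_i,q_i)^d\ge\delta^{d-4}\sum_i\uptau(p_i,q_i)^4
  \ge\delta^{d-4}|B| .
\]
Thus $\Haus^4(B)>0$, and $\Haus^d(B)=\infty$ for $d<4$.

For the upper bound, Theorem~\ref{thm:box} shows that $J_1$ contains a ball
$B(\zero,\rho)$, so that $B(p,\rho r)\subseteq p*J_r$ for all $p$ and $r$. For
$r\le1/\rho$, take a maximal $\rho r$-separated subset of $B$. The open balls of
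radius $\rho r/2$ about its points are disjoint and lie in a ball of radius $2$.
Since the volume of a ball is proportional to the fourth power of its radius,
there are at most $(4/(\rho r))^4$ points. By maximality, the corresponding
translates of $J_r$ cover $B$. They have diameter at most $2\sqrt2\,r$, and for
this cover
\[
  \sum_i\uptau(p_i,q_i)^d\le(4/\rho)^4\,2^d\,r^{d-4}.
\]
Letting $r\to0$ gives $\Haus^4(B)<\infty$, and $\Haus^d(B)=0$ for $d>4$.
Countably many unit balls cover $\heis$, so the dimension is $4$. Moreover,
$\Haus^4$ is a non-zero, locally finite, left-invariant Borel measure. By
uniqueness of Haar measure, it is a positive multiple of $\Leb$.
\end{proof}

\section{Failure of the curvature bounds in the Heisenberg group}
\label{sec:failure}

We place a thin box along each leg of a null broken line. By
Lemma~\ref{lem:mid}, all the midpoints then gather at the corner. In this
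section, products of intervals refer to the coordinates $(u,v,w)$, and
$Q=[0,3]^3$.

\begin{proposition}\label{prop:boxes}
For small $\eps>0$, consider the subsets of $Q$
\[
  A_0=[0,1]\times[0,\eps]\times[0,\eps],\qquad
  A_1=[2,2+\eps]\times[2,3]\times[5\eps,6\eps],
\]
both of volume $\eps^2$. Every pair $(p,q)\in A_0\times A_1$ satisfies $p\ll q$
and $\uptau(p,q)\le3$. The midpoints of all these pairs lie in a compact set
$Z\subseteq Q$ with $|Z|=o(\eps^2)$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Let $\eps<\frac1{12}$, $p=\nc{u_0,v_0,w_0}\in A_0$ and
$q=\nc{u_1,v_1,w_1}\in A_1$. By \eqref{eq:law}, $p^{-1}*q=\nc{U,V,W}$ with
\[
  U=u_1-u_0\in[1,3],\qquad V=v_1-v_0\in[1,3],\qquad
  W=w_1-w_0-v_0U\in[\eps,6\eps].
\]
Hence $h=W/(UV)$ satisfies $0<h\le6\eps<\frac12$. We get $p\ll q$ from
Corollary~\ref{cor:usc}, and $\uptau(p,q)\le3$ from \eqref{eq:trivial}.

The map $o\mapsto p*D_{U,V}(o)$ takes $\zero$ to $p$ and $q_h$ to $q$, and it
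preserves midpoints. By Lemma~\ref{lem:mid}, the midpoint $\nc{u,v,w}$ of $p$
and $q$ therefore has
\[
  u=u_1-Us(h),\qquad v=v_0+Vs(h).
\]
Also $w_0\le w\le w_1$, because $\dot w=v\dot u\ge0$ along causal curves from
$p$. Put $\eta=\sup_{0<h\le6\eps}s(h)$, which is $o(\sqrt\eps)$ by the same
lemma. All the midpoints lie in
\[
  Z=[2-3\eta,\,2+\eps]\times[0,\,\eps+3\eta]\times[0,6\eps].
\]
This box is contained in $Q$ for small $\eps$, and
$|Z|=6\eps(\eps+3\eta)^2=o(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
By hypothesis, there are a non-empty open set $O$ and a constant $\Lambda\ge1$
such that $\Lambda^{-1}|E|\le\m(E)\le\Lambda|E|$ for all Borel sets
$E\subseteq O$. Fix $g\in O$ and $r\in(0,\frac13]$ so small that
$\Phi(o)=g*\delta_r(o)$ maps $Q$ into $O$. The map $\Phi$ preserves $\ll$ and
midpoints, multiplies $\uptau$ by $r$, and multiplies volumes by $r^4$. If any
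of the three conditions held, Lemma~\ref{lem:BM} would apply to the images of
the sets in Proposition~\ref{prop:boxes}, and would give
\[
  \Lambda r^4|Z|\ge\m(\Phi(Z))\ge\kappa\min_{i=0,1}\m(\Phi(A_i))
  \ge\kappa\Lambda^{-1}r^4\eps^2 .
\]
Since $\kappa$ and $\Lambda$ do not depend on $\eps$, this contradicts
$|Z|=o(\eps^2)$.
\end{proof}

\begin{remark}
Averaging over translations shows that $\TMCP^\pm(K,N)$ fails for \emph{every}
non-zero Radon measure $\m$. Replace $Q,A_0,A_1,Z$ by their images under
$\delta_{1/3}$. Under $\TMCP^+$, the proof of Lemma~\ref{lem:BM} does not
involve $\m(A_1)$, and it gives $\m(g*Z)\ge\kappa\,\m(g*A_0)$ for every
$g\in\heis$. Choose a compact set $F$ with $\m(F)>0$, and let $G=F*Q^{-1}$.
Inversion preserves volume, so for compact $E\subseteq Q$ Fubini's theorem
yields
\[
  \m(F)\,|E|\le\int_\heis\big|G\cap(p*E^{-1})\big|\diff\m(p)
  =\int_G\m(g*E)\diff g\le\m(G*Q)\,|E| ,
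\]
where $\diff g=\diff u\diff v\diff w$. Hence
$\kappa\,\m(F)|A_0|\le\m(G*Q)|Z|$, which is false for small $\eps$. For
$\TMCP^-$, use $A_1$ in place of $A_0$.
\end{remark}

\end{document}
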